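\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\rd}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Time decay around a helical state]{A short proof of time decay around a helical state for the Landau--Lifshitz--Gilbert equation, and a counterexample in one dimension}
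\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent theorem of Shimizu states that small localized perturbations of a helical state of the Landau--Lifshitz--Gilbert equation with Dzyaloshinskii--Moriya interaction obey the decay estimates of the heat equation in dimensions one, two and three. We give a short self-contained proof in dimensions two and three. Mercator coordinates make the equation semilinear, an integration by parts replaces the Bloch-wave analysis, and one contraction argument gives both existence and decay. In dimension one we show that the stated estimate is false for every value of the damping constant, although it holds for exponentially long times.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Introduction and main result}
Let $d\in\{1,2,3\}$ and $\al>0$. This paper concerns the Landau--Lifshitz--Gilbert (LLG) equation
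\begin{equation}\label{LLG}
\begin{gathered}
\rd_t\bn=\bn\times(-\Delta\bn+\nabla\times\bn)+\al(\Delta\bn-\nabla\times\bn+\Lambda\bn),\\
\Lambda=|\nabla\bn|^2+\bn\cdot\nabla\times\bn,
\end{gathered}
\end{equation}
for a unit vector field $\bn\colon[0,\infty)\times\R^d\to\R^3$, where $\rd_j=0$ for $j>d$. It describes the damped precession driven by the energy $\frac12\int\Lambda\,dx$, whose second term is the Dzyaloshinskii--Moriya interaction. The helical state
\[
\bh(x)=(0,\cos x_1,\sin x_1)
\]
satisfies $\Delta\bh=\nabla\times\bh=-\bh$ and is therefore stationary.

Fix an integer $s\ge2$ and put $k=\lfloor s-\frac{d+1}2\rfloor$. By a \emph{solution} on $[0,T)$ with datum $\bom_0$ we mean a solution $\bn=\bh+\bom$ of \eqref{LLG} with
\begin{equation}\label{class}
\bom\in C([0,T);H^s)\cap L^2_{\loc}([0,T);H^{s+1}),\qquad \bom(0)=\bom_0 .
\end{equation}
This is the class used by Shimizu \cite{Sh}. Solutions are unique, and they preserve the constraint $|\bn|=1$ (Appendix \ref{SA}). The main theorem of \cite{Sh} asserts, for $d=1,2,3$, that small data give global solutions with
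\begin{equation}\label{decay}
(1+\al t)^{\frac d4}\nor{\bom(t)}{H^s}+(1+\al t)^{\frac d2}\nor{\bom(t)}{W^{k,\infty}}\le C\nor{\bom_0}{L^1\cap H^s},
\end{equation}
where $C$ does not depend on $\al$. For $d=2,3$ we prove exactly this.

\begin{thm}[Time decay estimates]\label{T1}
Let $d\in\{2,3\}$. There are $c,C>0$, depending only on $d$ and $s$, with the following property. If $\al>0$, $|\bh+\bom_0|\equiv1$ and
\[
\nor{\bom_0}{L^1\cap H^s}<\frac{c\,\al}{\sqrt{1+\al^2}},
\]
then there is a unique global solution with datum $\bom_0$, and it satisfies \eqref{decay} for all $t\ge0$.
\end{thm}

We do not prove the case $d=1$ of the theorem in \cite{Sh}, because it is false. The next result shows this, and gives what our method yields in its place.

\begin{thm}[The one-dimensional case]\label{T2}
Let $d=1$.
\begin{enumerate}
\item[(i)] There are $c,C>0$, depending only on $s$, such that if $\al,T>0$, $|\bh+\bom_0|\equiv1$ and $\nor{\bom_0}{L^1\cap H^s}\log(2+\al T)<c\al/\sqrt{1+\al^2}$, then the solution exists and satisfies \eqref{decay} on $[0,T)$.
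\item[(ii)] For every $\al>0$ there are Schwartz data $\bom_0^\eps$, with $|\bh+\bom_0^\eps|\equiv1$ and $\nor{\bom_0^\eps}{L^1\cap H^s}\sim\eps$, with the following property. For each $C>0$ and all sufficiently small $\eps>0$, no global solution with datum $\bom_0^\eps$ satisfies \eqref{decay} for all $t\ge0$.
\end{enumerate}
\end{thm}

\begin{remark}
The argument in \cite[Section 5.1]{Sh} uses that $\int_0^{t/2}(1+\al\tau)^{-(d+1)/2}d\tau$ is bounded in $t$, which fails when $d=1$. Part (ii) shows that this gap cannot be repaired. It makes no claim about blow-up, or about decay with a constant that depends on the datum.
\end{remark}

\subsection{Outline and the idea of the proof}
Theorem \ref{T1} rests on three observations.

First, in Mercator coordinates the helix is the linear function $x_1$, and its perturbation $u$ solves
\[
\rd_tu+(\al-i)Au=(\al-i)\,\bb(u)\cdot\nabla u,\qquad A=-\Delta+i\bh\cdot\nabla ,
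\]
where $\bb(0)=0$ and $\bb$ involves only $u$ and $\nabla u$ (Section \ref{S2}). The operator $A$ is the one found in \cite{Sh}, but the nonlinearity there contains second derivatives.

Second, integration by parts gives $A\ge-\frac1{10}\Delta$. Since $A$ commutes with $\rd_2$ and $\rd_3$, this bound implies a Sobolev inequality for $A$ (Section \ref{S3}). The spectral theorem and duality then give all the linear decay estimates (Section \ref{S4}).

Third, the nonlinearity decays like $t^{-(d+1)/2}$ in the single space $L^1\cap H^{s-1}$. For $d\ge2$ this rate is integrable, and one contraction produces the solution together with its decay (Section \ref{S5}).

Thus we need no Bloch decomposition, Mathieu band theory, Lyapunov--Schmidt reduction, frequency splitting or separate local existence theory. The counterexample in Section \ref{S6} plays no part in the proof of Theorem \ref{T1}. There we show that \eqref{decay} would force a real component $\mu$ of the mass of $u$ to obey $t\dot\mu\approx q\mu^3$ with $q>0$, while also keeping $\mu$ bounded.

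\subsection{Related works}
The closest work is \cite{Sh}, which contains the only earlier proof of Theorem \ref{T1} that we know. Our lower bound for $A$ is a quadratic-form counterpart of the eigenvalue bound in \cite[Proposition 2]{Sh}. No result of that paper is used here.

That stereographic projection makes the LLG equation semilinear goes back to Lakshmanan and Nakamura \cite{LN}. It is used for the Cauchy problem in \cite{GH,GL} and appears in the study of wavetrains in \cite{MR}. The Mercator coordinate is a logarithm of the stereographic one. Deriving semigroup decay from a Sobolev-type inequality and duality is a classical method \cite{Nash,Da}. Time-weighted contractions go back to Fujita and Kato \cite{FK}, and Melcher \cite{Me} used such weighted norms for the LLG equation. In Section \ref{S6}, splitting off a Gaussian and following its mass is the approach of Bricmont, Kupiainen and Lin \cite{BKL} to marginal nonlinearities. A marginal term also occurs for Ginzburg--Landau rolls at the Eckhaus boundary, where diffusive stability does hold \cite{GSWZ}.

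\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^d)$, and we set $x=(x_1,x')$, $\nabla'=\nabla_{x'}$ and $\be_1=(1,0,0)$. The dot product of complex vectors is bilinear. In Sections \ref{S2}--\ref{S5}, the constants in $\lesssim$ and $\sim$ depend only on $d$ and the Sobolev indices; in particular they do not depend on $\al$. We use the standard product estimate
\begin{equation}\label{prod}
\nor{fg}{H^l}\lesssim\nor{f}{H^l}\nor{g}{H^\sigma}\qquad(0\le l\le\sigma,\ \sigma>d/2).
\end{equation}
In Sections \ref{S2}--\ref{S6} we rename $\al t$ as $t$, which divides the right-hand side of \eqref{LLG} by $\al$, and we set
\[
\gam=1-i/\al,\qquad\text{so that}\qquad \Re\gam=1,\quad|\gam|=\sqrt{1+\al^2}/\al .
\]

\section{Reduction via Mercator coordinates}\label{S2}

To a complex function $u=\psi+i\te$, with $\psi$ and $\te$ real, we associate the unit vector field
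\begin{equation}\label{chart}
\bn=\bh+\bom=\sech\te\,(\cos\psi\,\bh+\sin\psi\,\rd_1\bh)+\tanh\te\,\be_1 .
\end{equation}
If $\bom$ is small and $|\bh+\bom|=1$, the inverse is
\[
\psi=\arctan\frac{\bom\cdot\rd_1\bh}{1+\bom\cdot\bh},\qquad\te=\artanh(\bom\cdot\be_1).
\]
The spaces $H^s$, $L^1\cap H^s$ and $W^{k,\infty}$ are Banach algebras on which multiplication by $\cos x_1$ and $\sin x_1$ is bounded. Expanding the formulas above in power series, we see that
\begin{equation}\label{lip}
\text{$u\mapsto\bom$ and $\bom\mapsto u$ fix $0$ and are Lipschitz near $0$ in each of these spaces.}
\end{equation}
Differentiating the formulas once and using the algebra $H^s$ shows also that, under smallness in $H^s$, the function $u$ has the regularity \eqref{class} if and only if $\bom$ does.

\begin{prop}\label{P1}
For such $u$, the field \eqref{chart} solves the rescaled equation \eqref{LLG} if and only if
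\begin{equation}\label{equ}
\rd_tu+\gam Au=\gam F(u),\qquad F(u)=\bb(u)\cdot\nabla u,
\end{equation}
where $A=-\Delta+i\bh\cdot\nabla$ and $\bb(u)=-i\bom+i\tanh\te\,(2\be_1+\nabla u)$.
\end{prop}

\begin{proof}
Put $\varphi=x_1+\psi$, $w=\varphi+i\te$ and $\bp=(0,\cos\varphi,\sin\varphi)$, so that $\bn=\sech\te\,\bp+\tanh\te\,\be_1$. The vectors
\[
\bJ_1=(0,-\sin\varphi,\cos\varphi),\qquad\bJ_2=\bn\times\bJ_1=\sech\te\,\be_1-\tanh\te\,\bp
\]
form an orthonormal basis of the tangent plane at $\bn$. Let $\bJ=\bJ_1+i\bJ_2$. For any vector $\bv$ and any first derivative $\rd$,
\[
(\bn\times\bv)\cdot\bJ=i\,\bv\cdot\bJ,\qquad
\rd\bn\cdot\bJ=\sech\te\,\rd w,\qquad
\rd\bJ+i\tanh\te\,\rd\varphi\,\bJ\in\mathbb{C}\bn .
\]
These relations and the identity $\bn\times(\nabla\times\bn)=-(\bn\cdot\nabla)\bn$ for unit fields give
\begin{align*}
\Delta\bn\cdot\bJ&=\nabla\cdot(\sech\te\,\nabla w)-\sum_j\rd_j\bn\cdot\rd_j\bJ
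=\sech\te\,(\Delta w+i\tanh\te\,\nabla w\cdot\nabla w),\\
(\nabla\times\bn)\cdot\bJ&=i\sech\te\;\bn\cdot\nabla w .
\end{align*}
Both sides of \eqref{LLG} are tangent at $\bn$, so the equation is equivalent to its product with $\bJ$, namely
\[
\rd_tw=\gam\,(\Delta w+i\tanh\te\,\nabla w\cdot\nabla w-i\bn\cdot\nabla w).
\]
Substituting $\nabla w=\be_1+\nabla u$ and $\bn\cdot\be_1=\tanh\te$ gives \eqref{equ}.
\end{proof}

\section{Spectral analysis}\label{S3}

Since $\nabla\cdot\bh=0$, the operator $A$ is a symmetric first-order perturbation of $-\Delta$. It is therefore self-adjoint on $L^2$ with domain $H^2$.

\begin{prop}[Lower bound]\label{P2}
For $f\in H^2$ we have $\|\nabla f\|^2\le10\langle Af,f\rangle$.
\end{prop}

\begin{proof}
For $d=1$ we have $A=-\Delta$. For $d\ge2$, the Fourier transform in $x'$ turns $A$ into $-\rd_1^2+|\xi'|^2-|\xi'|\cos(x_1-y_0)$, where $y_0$ depends on $\xi'$. After a translation, it suffices to prove that
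\begin{equation}\label{oneD}
I:=\Big|\int_\R\cos y\,|g|^2dy\Big|\le\frac95\|g\|\|g'\|,\qquad g\in H^1(\R),
\end{equation}
because then $|\xi'|I\le\frac9{10}(\|g'\|^2+|\xi'|^2\|g\|^2)$.

If $\|g'\|\ge\frac35\|g\|$, then $I\le\|g\|^2\le\frac53\|g\|\|g'\|$. Otherwise, integration by parts gives
\[
\|g\sin y\|^2=\frac12\|g\|^2-\frac12\int\cos2y\,|g|^2
=\frac12\|g\|^2+\frac12\Re\int\sin2y\,g'\bar g\le\frac45\|g\|^2 .
\]
Integrating by parts once more, $I\le2\|g\sin y\|\|g'\|\le\frac4{\sqrt5}\|g\|\|g'\|$. Both constants are less than $\frac95$.
\end{proof}

In particular $A\ge0$. Moreover,
\begin{equation}\label{equiv}
\|(1+A)^{\sigma/2}f\|\sim\nor{f}{H^\sigma}\qquad(\sigma\ge0).
\end{equation}
For even integers $\sigma$ this is elliptic regularity, since all derivatives of $\bh$ are bounded. The other cases follow by interpolation.

\begin{lem}\label{L1}
For every integer $l\ge0$ and every $t>0$,
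\begin{align}
\nor{\nabla f}{H^l}&\lesssim\nor{A^{1/2}f}{H^l},\label{grad}\\
\nor{f}{W^{l,\infty}}&\lesssim t^{-d/4}\sum_{j=0}^2\nor{(tA)^{j/2}f}{H^l}.\label{sob}
\end{align}
\end{lem}

\begin{proof}
For $l=0$, \eqref{grad} is Proposition \ref{P2}. For $l\ge1$ it follows by induction from \eqref{equiv} and
\[
\nor{\nabla f}{H^l}\lesssim\|\nabla f\|+\nor{\Delta f}{H^{l-1}}\lesssim\nor{\nabla f}{H^{l-1}}+\nor{Af}{H^{l-1}}.
\]
Since $\nabla'$ commutes with $A$, two applications of \eqref{grad} give
\[
\nor{\nabla\nabla'f}{H^l}\lesssim\nor{\nabla'A^{1/2}f}{H^l}\lesssim\nor{Af}{H^l}.
\]
Next, because $d\le3$,
\[
\int_{\R^d}\frac{d\xi}{(1+t|\xi|^2)(1+t|\xi'|^2)}=\pi t^{-d/2}\int_{\R^{d-1}}\frac{d\eta}{(1+|\eta|^2)^{3/2}}\lesssim t^{-d/2}.
\]
Fourier inversion and the Cauchy--Schwarz inequality therefore yield
\[
\nor{g}{L^\infty}\lesssim t^{-d/4}\big(\|g\|+t^{1/2}\|\nabla g\|+t\|\nabla\nabla'g\|\big).
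\]
Applying this to the derivatives of $f$ of order at most $l$ proves \eqref{sob}.
\end{proof}

\section{Linear estimates}\label{S4}

Let $S(t)=e^{-t\gam A}$. Since $|e^{-t\gam\lambda}|=e^{-t\lambda}$ for $\lambda\ge0$, the spectral theorem and \eqref{equiv} give, for $j,\sigma\ge0$ and uniformly in $\al$,
\begin{equation}\label{spec}
\nor{(tA)^{j/2}S(t)f}{H^\sigma}\lesssim\nor{f}{H^\sigma},\qquad
\nor{S(t)f}{H^{\sigma+j}}\lesssim(1+t^{-j/2})\nor{f}{H^\sigma}.
\end{equation}
Define $\rho_{\delta,a}(t)=t^{-\delta}$ for $0<t\le1$ and $\rho_{\delta,a}(t)=t^{-a}$ for $t\ge1$. We work with three seminorms, each with its pair of exponents:
\begin{align*}
N_0(f)&=\nor{f}{H^s},&(\delta_0,a_0)&=(0,\tfrac d4),\\
N_1(f)&=\nor{f}{W^{k,\infty}},&(\delta_1,a_1)&=(0,\tfrac d2),\\
N_2(f)&=\nor{\nabla f}{H^{s-1/4}},&(\delta_2,a_2)&=(\tfrac38,\tfrac{d+2}4).
\end{align*}
The index $s-\frac14$ exceeds $\frac d2$, so that \eqref{prod} applies to $\nabla f$ even when $s=2$.

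\begin{lem}\label{L2}
For $j\in\{0,1,2\}$, $\nu\in\{0,1\}$ and $t>0$,
\[
N_j(S(t)f)\lesssim\rho_{\delta_j+\nu/2,\,a_j}(t)\,\nor{f}{L^1\cap H^{s-\nu}}.
\]
\end{lem}

\begin{proof}
For $t\le1$, use the second bound in \eqref{spec} and the embedding $H^s\subset W^{k,\infty}$. For large times, note that Lemma \ref{L1} and \eqref{spec} give
\begin{equation}\label{semi}
\nor{S(t)f}{W^{l,\infty}}\lesssim t^{-d/4}\nor{f}{H^l},\qquad
\nor{\nabla S(t)f}{H^l}\lesssim t^{-1/2}\nor{f}{H^l}.
\end{equation}
The same bounds hold for $S(t)^*=e^{-t\bar\gam A}$. By duality, $\|S(t)f\|\lesssim t^{-d/4}\nor{f}{L^1}$. Hence, for $t\ge1$, the function $g=S(t/2)f$ satisfies
\[
\nor{g}{H^s}\lesssim\|S(t/4)f\|\lesssim t^{-d/4}\nor{f}{L^1}.
\]
Now apply \eqref{spec} and \eqref{semi} to $S(t)f=S(t/2)g$.
\end{proof}

For $d=2,3$ let $T=\infty$ and $L=1$. For $d=1$ let $T<\infty$ and $L=\log(2+T)$. Put $a_*=\frac{d+1}2$, and note that $a_j\le a_*$ for each $j$. Define
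\[
\nor{v}{X}=\max_j\sup_{0<t<T}\frac{N_j(v(t))}{\rho_{\delta_j,a_j}(t)},\qquad
\nor{f}{Y}=\sup_{0<t<T}\frac{\nor{f(t)}{L^1\cap H^{s-1}}}{\rho_{3/8,a_*}(t)},
\]
and let $X$ be the Banach space of all $v\in C([0,T);H^s)$ with $\nor{v}{X}<\infty$.

\begin{prop}[Linear estimate]\label{P3}
Let $v_0\in L^1\cap H^s$ and $\nor{f}{Y}<\infty$. Then $v(t)=S(t)v_0+\int_0^tS(t-\tau)f(\tau)\,d\tau$ has the regularity \eqref{class}, and
\[
\nor{v}{X}\lesssim\nor{v_0}{L^1\cap H^s}+L\nor{f}{Y}.
\]
\end{prop}

\begin{proof}
Use Lemma \ref{L2} with $\nu=0$ for the first term and with $\nu=1$ for the integral. With $\delta=\delta_j+\frac12<1$, it remains to check that
\[
\int_0^t\rho_{\delta,a_j}(t-\tau)\,\rho_{3/8,a_*}(\tau)\,d\tau\lesssim L\,\rho_{\delta_j,a_j}(t).
\]
For $t\le2$ the left side is $O(t^{1-\delta-3/8})=O(t^{1/8-\delta_j})$. For $t\ge2$, the integrand is $\lesssim t^{-a_j}\rho_{3/8,a_*}(\tau)$ when $\tau\le t/2$. When $\tau\ge t/2$ it is
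\[
\lesssim t^{-a_*}\rho_{\delta,a_j}(t-\tau)\le t^{-a_j}\rho_{\delta,a_*}(t-\tau).
\]
Both $\rho_{3/8,a_*}$ and $\rho_{\delta,a_*}$ have integral $O(L)$ over $(0,T)$, which proves the bound.

Finally, $f\in L^2_{\loc}([0,T);H^{s-1})$ because $\frac38<\frac12$. With $B=(1+A)^{1/2}$, the regularity \eqref{class} follows from the usual energy inequality
\[
\tfrac12\tfrac{d}{dt}\|B^sv\|^2+\|B^{s+1}v\|^2\le\|B^sv\|^2+\|B^{s-1}f\|\|B^{s+1}v\|,
\]
applied to spectral truncations of $v$ and to their differences.
\end{proof}

\section{Nonlinear estimate}\label{S5}

\begin{prop}\label{P4}
If $u$ and $v$ lie in a sufficiently small ball of $X$ around $0$, then
\[
\nor{F(u)-F(v)}{Y}\lesssim(\nor{u}{X}+\nor{v}{X})\nor{u-v}{X}.
\]
\end{prop}

\begin{proof}
By \eqref{lip} and \eqref{prod}, the map $\bb$ is Lipschitz from a small ball of $H^s$ into $H^{s-1}$, and $\bb(0)=0$. The Cauchy--Schwarz inequality and \eqref{prod} give
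\[
\nor{\bv\cdot\nabla g}{L^1\cap H^{s-1}}\lesssim\nor{\bv}{H^{s-1}}N_2(g).
\]
Write $F(u)-F(v)=(\bb(u)-\bb(v))\cdot\nabla u+\bb(v)\cdot\nabla(u-v)$. At each time,
\[
\nor{F(u)-F(v)}{L^1\cap H^{s-1}}\lesssim N_0(u-v)N_2(u)+N_0(v)N_2(u-v).
\]
The claim follows because $\rho_{\delta_0,a_0}\,\rho_{\delta_2,a_2}=\rho_{3/8,a_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Theorem \ref{T2}\,(i)]
Let $\eps=\nor{\bom_0}{L^1\cap H^s}$. In rescaled time, the hypothesis of either statement reads $|\gam|L\eps<c$. If $c$ is small, \eqref{lip} provides the Mercator coordinate $u_0$ of $\bh+\bom_0$, with $\nor{u_0}{L^1\cap H^s}\lesssim\eps$. Set
\[
\Phi(u)(t)=S(t)u_0+\gam\int_0^tS(t-\tau)F(u(\tau))\,d\tau .
\]
By Propositions \ref{P3} and \ref{P4}, there is $C_0=C_0(d,s)$ such that, for small $u,v\in X$,
\[
\nor{\Phi(0)}{X}\le C_0\eps,\qquad
\nor{\Phi(u)-\Phi(v)}{X}\le C_0|\gam|L(\nor{u}{X}+\nor{v}{X})\nor{u-v}{X}.
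\]
If $c$ is small in terms of $d$ and $s$, then $\Phi$ is a contraction of the ball $\nor{u}{X}\le2C_0\eps$. By Proposition \ref{P3}, its fixed point has the regularity \eqref{class}, and it solves \eqref{equ}. By Proposition \ref{P1} it defines a solution of \eqref{LLG}, and by \eqref{lip},
\[
(1+t)^{\frac d4}\nor{\bom(t)}{H^s}+(1+t)^{\frac d2}\nor{\bom(t)}{W^{k,\infty}}\lesssim\nor{u}{X}\le2C_0\eps .
\]
In the original time variable this is \eqref{decay}, with $C$ independent of $\al$. By Lemma \ref{LA}, every solution with datum $\bom_0$ coincides with this one on their common interval of existence.
\end{proof}

\section{Failure of the estimate in one dimension}\label{S6}

We now prove Theorem \ref{T2}\,(ii). Let $d=1$, and write primes for $x$-derivatives and dots for $t$-derivatives. Since $\bom\cdot\be_1=\tanh\te$, equation \eqref{equ} becomes
\begin{equation}\label{eq1}
\rd_tu=\gam(u''+F),\qquad F=i\tanh\te\,(u'+u'^2),\qquad\te=\Im u .
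\end{equation}
For $\Re z>0$ let $G_z(x)=(4\pi z)^{-1/2}e^{-x^2/(4z)}$. Then $G_z*G_{z'}=G_{z+z'}$, and $S(t)$ is convolution with $G_{\gam t}$. The growth of the mass is governed by the following number.

\begin{lem}\label{L3}
For every $\al>0$,
\[
q:=|\gam|^2\Re\Big[\gam\int_0^1\!\!\int_\R\Re(\gam G_{\gam\tau})\,G'_{\gam\tau}\,G'_{2-\gam\tau}\,dx\,d\tau\Big]>0 .
\]
\end{lem}

\begin{proof}
A Gaussian integration gives
\[
\int G_{z_1}G'_{z_2}G'_{z_3}\,dx=\frac{z_1}{8\pi}(z_1z_2+z_2z_3+z_3z_1)^{-3/2}.
\]
Taking $z_1=\gam\tau$ and $z_1=\bar\gam\tau$, we find that the inner integral equals
\[
\frac{\tau^{-1/2}}{16\pi}\Big[\gam^2(4\gam-\gam^2\tau)^{-3/2}+\bar\gam^2(4-\gam^2\tau)^{-3/2}\Big].
\]
The powers are principal. This is clear for $\gam=1$, and it persists along $\Re\gam=1$ because $\gam(4-\gam\tau)$ and $(2-\gam\sqrt\tau)(2+\gam\sqrt\tau)$ are products of two numbers with positive real part. For $\zeta=4\gam$ and $\zeta=4$ we have
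\[
\int_0^1\tau^{-1/2}(\zeta-\gam^2\tau)^{-3/2}d\tau=\frac{2}{\zeta\sqrt{\zeta-\gam^2}} .
\]
Using $2-\gam=\bar\gam$, we obtain
\[
q=\frac{|\gam|^2}{32\pi}\Re\Big[\frac{\gam^{3/2}}{\sqrt{2+\bar\gam}}+\frac{\gam\bar\gam^{3/2}}{\sqrt{2+\gam}}\Big]
=\frac{|\gam|^2}{32\pi}\Re\frac{\gam^{3/2}(1+\bar\gam)}{\sqrt{2+\bar\gam}} .
\]
Let $\beta_j=\arctan(j\al)$. The last quotient has argument $-\frac\pi2+\vartheta$, where $\vartheta=\frac32\beta_1-\beta_2+\frac12\beta_3$. Since $0<\beta_1<\beta_2<\beta_3<\frac\pi2$ and $\beta_2<2\beta_1$, we have $0<\vartheta<\frac\pi2$. Hence $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii)]
Shift time so that the initial time is $t=1$. Let $\bom_0^\eps$ correspond, through \eqref{chart}, to
\[
u(1)=i\gam\eps\,G_\gam .
\]
Fix $C$, and suppose that a global solution with this datum satisfies \eqref{decay}. We derive a contradiction for small $\eps$. Implicit constants may now depend on $\al$, $s$ and $C$, but not on $\eps$ or $t$. By Lemma \ref{LA}, \eqref{lip} and $k\ge1$, the coordinate $u$ is defined for all $t\ge1$, solves \eqref{eq1}, and satisfies
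\begin{equation}\label{hyp}
\|u(t)\|\lesssim\eps t^{-1/4},\qquad\nor{u(t)}{W^{1,\infty}}\lesssim\eps t^{-1/2}.
\end{equation}
In particular $|F|\lesssim|u||u'|$.

\textit{Step 1: the mass is bounded.}
Let $\chi=\min\{|x|,R\}$. Testing \eqref{eq1} with $\chi^2\bar u$ gives
\[
\tfrac12\tfrac d{dt}\|\chi u\|^2+\|\chi u'\|^2\lesssim\|\chi u'\|\big(\|u\|+\eps t^{-1/2}\|\chi u\|\big).
\]
For small $\eps$, the function $y=\|\chi u\|^2$ therefore satisfies $\dot y\le y/(4t)+O(\eps^2t^{-1/2})$, uniformly in $R$. Integrating and letting $R\to\infty$, we get
\begin{equation}\label{weight}
\|xu\|\lesssim\eps t^{1/4},\qquad\nor{u}{L^1}\lesssim t^{1/4}\|u\|+t^{-1/4}\|xu\|\lesssim\eps .
\end{equation}
Thus $M(t)=\int u\,dx$ is $O(\eps)$. Duhamel's formula in $L^1$ gives $\dot M=\gam\int F\,dx$.

\textit{Step 2: the solution is nearly Gaussian.}
Let $r=u-M(t)G_{\gam t}$. Then $r(1)=0$ and
\begin{equation}\label{duh}
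r(t)=\gam\int_1^tG_{\gam(t-\tau)}*f(\tau)\,d\tau,\qquad f(\tau)=F(\tau)-G_{\gam\tau}\int F(\tau)\,dx .
\end{equation}
Put $D=D(t)=\sup_{1\le\tau\le t}\tau^{3/4}\|u'(\tau)\|$, which is finite. For $1\le\tau\le t$, \eqref{hyp} and \eqref{weight} give
\[
\nor{F(\tau)}{L^1}\lesssim\eps D\tau^{-1},\qquad\nor{xf(\tau)}{L^1}\lesssim\eps D\tau^{-1/2},\qquad\|f(\tau)\|\lesssim\eps D\tau^{-5/4}.
\]
Since $\int f\,dx=0$, we have $|\hat f(\xi)|\le|\xi|\nor{xf}{L^1}$. Hence, for $j=0,1$,
\[
\|\rd_x^jG_{\gam\sigma}*f\|\lesssim\min\big\{\sigma^{-3/4-j/2}\nor{xf}{L^1},\ \sigma^{-j/2}\|f\|\big\}.
\]
In \eqref{duh}, use the first bound for $\tau\le t/2$ and the second for $\tau\ge t/2$. This gives $\|\rd_x^jr(t)\|\lesssim\eps Dt^{-1/4-j/2}$, and so $D\lesssim\eps+\eps D$. For small $\eps$ we conclude that
\begin{equation}\label{rem}
\|u'(t)\|\lesssim\eps t^{-3/4},\qquad\|\rd_x^jr(t)\|\lesssim\eps^2t^{-1/4-j/2}\quad(j=0,1).
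\end{equation}

\textit{Step 3: the equation for the mass.}
By \eqref{eq1}, \eqref{hyp} and \eqref{rem},
\[
\frac{\dot M}{i\gam}=Q+O(\eps^3t^{-2}),\qquad Q=\int\te u'\,dx=-\frac12\Im\int\bar uu'\,dx=O(\eps^2t^{-1}).
\]
As $Q$ is real, the real function $\mu=\Re(M/(i\gam))$ satisfies
\begin{equation}\label{mu}
\mu(1)=\eps,\qquad M=i\gam\mu+O(\eps^3),\qquad\dot\mu=Q+O(\eps^3t^{-2}).
\end{equation}
Insert $u=MG_{\gam t}+r$ into $Q$. The term quadratic in $M$ vanishes by parity, and the term quadratic in $r$ is $O(\eps^4t^{-1})$. The even part $G_{\gam\tau}\int F$ of $f$ does not contribute to an integral against an odd function. Hence \eqref{duh} gives
\begin{equation}\label{Q}
\begin{aligned}
Q(t)&=\Im\Big[\overline{M(t)}\int r(t)\,G'_{\bar\gam t}\,dx\Big]+O(\eps^4t^{-1})\\
&=\Im\Big[\gam\overline{M(t)}\int_1^t\!\!\int F(\tau)\,G'_{2t-\gam\tau}\,dx\,d\tau\Big]+O(\eps^4t^{-1}).
\end{aligned}
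\end{equation}

Now fix $t$. For $0<\tau\le t$ set $\ell=1+\log(t/\tau)$ and
\[
U(\tau)=i\gam\mu(t)G_{\gam\tau},\qquad
F_0(\tau)=i(\Im U)U'=-\gam\mu(t)^2\Re(\gam G_{\gam\tau})G'_{\gam\tau}.
\]
Then $\nor{xF_0(\tau)}{L^1}\lesssim\eps^2\tau^{-1/2}$. For $1\le\tau\le t$, \eqref{rem} and \eqref{mu} give
\[
\|\rd_x^j(u-U)(\tau)\|\lesssim\eps^2\ell\,\tau^{-1/4-j/2}\qquad(j=0,1).
\]
Since $F-F_0=i\te(u-U)'+i\Im(u-U)\,U'+O(\eps|u||u'|)$, it follows that
\begin{align*}
\nor{x(F-F_0)(\tau)}{L^1}&\lesssim\|xu\|\|(u-U)'\|+\|u-U\|\|xU'\|+\eps\|xu\|\|u'\|\\
&\lesssim\eps^3\ell\,\tau^{-1/2}.
\end{align*}
Also $|G'_{2t-\gam\tau}(x)|\lesssim|x|t^{-3/2}$ for $0<\tau\le t$, and $\int_0^t\ell\,\tau^{-1/2}d\tau\lesssim t^{1/2}$. We can therefore make three changes in \eqref{Q}:
\begin{itemize}
\item replace $F$ by $F_0$, with error $O(\eps^4t^{-1})$;
\item extend the time integral to $(0,t)$, with error $O(\eps^3t^{-3/2})$;
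\item replace $M(t)$ by $i\gam\mu(t)$, with error $O(\eps^5t^{-1})$.
\end{itemize}
By parabolic scaling, the resulting expression is exactly $q\mu(t)^3/t$, with $q$ as in Lemma \ref{L3}. Thus
\[
\dot\mu=\frac{q\mu^3}{t}+O\big(\eps^4t^{-1}+\eps^3t^{-3/2}\big).
\]

\textit{Step 4: the contradiction.}
Let $\eps$ be small. As long as $\mu\ge\eps/2$ on $[1,t]$, integration gives
\[
\mu(t)\ge\eps-O(\eps^3)+\frac q{16}\,\eps^3\log t .
\]
By continuity, $\mu$ never falls to $\eps/2$. The inequality then holds for all $t\ge1$, so $\mu(t)\to\infty$. This contradicts Step 1.
\end{proof}

\appendix
\section{Uniqueness}\label{SA}

The cancellation used below is standard for the LLG equation and also appears in \cite[Appendix A]{Sh}.

\begin{lem}\label{LA}
Two solutions of \eqref{LLG} in the class \eqref{class} with the same datum coincide on their common interval of existence. If $|\bh+\bom_0|\equiv1$, then $|\bn|\equiv1$.
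\end{lem}

\begin{proof}
Let $\bn$ and $\tilde\bn$ be two such solutions on a compact time interval. They are bounded, and constants below may depend on these bounds and on $\al$. Since $H^2\subset L^\infty$, the function $K(t)=1+\nor{\nabla\bn}{L^\infty}+\nor{\nabla\tilde\bn}{L^\infty}$ is square integrable. The difference $\bv=\bn-\tilde\bn$ satisfies
\[
\rd_t\bv=\al\Delta\bv-\bn\times\Delta\bv-\bv\times\Delta\tilde\bn+O(K|\nabla\bv|+K^2|\bv|).
\]
We have $(\bv\times\Delta\tilde\bn)\cdot\bv=0$ and $-\langle\bn\times\Delta\bv,\bv\rangle=\sum_j\langle\rd_j\bn\times\rd_j\bv,\bv\rangle$. Therefore
\[
\tfrac12\tfrac d{dt}\|\bv\|^2+\al\|\nabla\bv\|^2\lesssim K\|\nabla\bv\|\|\bv\|+K^2\|\bv\|^2 .
\]
Young's and Gronwall's inequalities give $\bv=0$.

Next, $g=|\bn|^2-1$ is continuous in time with values in $H^2$ and solves $\rd_tg=\al(\Delta g+2\Lambda g)$, where $|\Lambda|\lesssim K^2$. Hence $\frac d{dt}\|g\|^2\lesssim K^2\|g\|^2$, and $g(0)=0$ implies $g=0$.
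\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} J.~Bricmont, A.~Kupiainen and G.~Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 893--922.

\bibitem{Da} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{FK} H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{GSWZ} J.~Guillod, G.~Schneider, P.~Wittwer and D.~Zimmermann, \emph{Nonlinear stability at the Eckhaus boundary}, SIAM J. Math. Anal. \textbf{50} (2018), 4699--4720.

\bibitem{GH} Z.~Guo and C.~Huang, \emph{The inviscid limit for the Landau--Lifshitz--Gilbert equation in the critical Besov space}, arXiv:1508.07118.

\bibitem{GL} S.~Guti\'errez and A.~de Laire, \emph{The Cauchy problem for the Landau--Lifshitz--Gilbert equation in BMO and self-similar solutions}, arXiv:1701.03083.

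\bibitem{LN} M.~Lakshmanan and K.~Nakamura, \emph{Landau--Lifshitz equation of ferromagnetism: exact treatment of the Gilbert damping}, Phys. Rev. Lett. \textbf{53} (1984), 2497--2499.

\bibitem{Me} C.~Melcher, \emph{Global solvability of the Cauchy problem for the Landau--Lifshitz--Gilbert equation in higher dimensions}, arXiv:1105.1597.

\bibitem{MR} C.~Melcher and J.~D.~M.~Rademacher, \emph{Pattern formation in axially symmetric Landau--Lifshitz--Gilbert--Slonczewski equations}, arXiv:1309.5523.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Sh} I.~Shimizu, \emph{Time decay estimates for localized perturbations around a helical state for the Landau--Lifshitz--Gilbert equation}, arXiv:2601.17941.

\end{thebibliography}

\end{document}
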